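# Craig Interpolant Existence in Transitive Subframe Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurucz, Wolter and Zakharyaschev proved that the existence of a Craig interpolant for two given formulas is decidable in coNP in every finitely axiomatisable modal logic of linear transitive frames. They asked whether decidability extends to all finitely axiomatisable subframe logics above K4, and whether the canonical ones have the finite bisimilar model property. We answer both questions in the negative. For every $h\ge14$, the logic of the transitive frames that omit the complete binary tree of height $h$ is canonical, decidable and has the finite model property, yet interpolant existence in it is undecidable. Undecidability also holds for its counterparts above S4, Grz and GL. In the other direction, we show that the coNP upper bound extends to all finitely axiomatisable cofinal subframe logics of finite width.

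## 1. Introduction

The Craig interpolation property is rare among the modal logics of transitive frames. The basic systems K4, S4, Grz and GL have it, but only 37 of the continuum-many extensions of S4 do [12]. For any logic $L$, however, one can ask whether two *given* formulas $\varphi_1,\varphi_2$ have an interpolant, that is, a formula $\iota$ in their common variables with $\varphi_1\to\iota\in L$ and $\iota\to\varphi_2\in L$. This is the *interpolant existence problem* (IEP) for $L$. Kurucz, Wolter and Zakharyaschev [8] proved that it is in coNP for every finitely axiomatisable extension of K4.3, and suggested classifying modal logics by the complexity of their IEP.

The natural next class consists of the subframe logics of Fine [5] and the cofinal subframe logics of Zakharyaschev [15]. It contains most standard transitive logics, and all its members have the finite model property. Question Q2 of [8] asks whether the IEP is decidable for all finitely axiomatisable logics in this class. It also asks whether its canonical (d-persistent) members have the *finite bisimilar model property*, meaning that the absence of an interpolant is always witnessed by two finite bisimilar models.

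Both answers are negative, already for logics defined by forbidding a single tree. Let $B_h$ be the complete binary tree of height $h$, and let $\beta_h$ be the axiom saying that $B_h$ does not embed into the frame (§2.2).

**Theorem 1.1.** *Let $h\ge14$ and $\mathsf{K4}\oplus\beta_h\subseteq L$, where $L\subseteq\mathsf{Grz}\oplus\beta_h$ or $L\subseteq\mathsf{GL}\oplus\beta_h$. Then the IEP for $L$ is undecidable, and $L$ lacks the finite bisimilar model property.*

The logics $\mathsf{K4}\oplus\beta_h$ are decidable canonical subframe logics. They form a descending chain whose intersection is K4, where every valid implication has an interpolant. They are also examples of the kind sought in Question Q1 of [8], namely decidable logics above K4 with an undecidable IEP.

Our second result shows that unbounded width is essential.

**Theorem 1.2.** *The IEP is coNP-complete for every consistent finitely axiomatisable cofinal subframe logic of finite width.*

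The obstacle to Theorem 1.1 is that $\beta_h$ can only force existing points to be comparable, and every consistent formula has a finite model. An infinite computation must therefore come from the bisimulation. We use the first of two bisimilar models only to create one inclusion between the successors of two points, modulo bisimilarity. In the second model this inclusion reproduces itself indefinitely, and each round performs one step of a two-counter machine.

The article is organised as follows. §2 fixes the terminology and introduces $\beta_h$. Theorem 1.2 is proved in §3 and Theorem 1.1 in §4; these two sections are independent. §5 lists open problems.

### 1.1. Related work

The IEP was introduced for fragments of first-order logic and for logics with nominals [6, 1]; see the survey [10]. It is decidable for weak K4 [9], and undecidable for two-variable logic with two equivalence relations [14]. Related separation problems for logics with counting are also undecidable [7]. Interpolant size in modal logics is studied in [2].

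Our starting point is the bisimulation criterion as formulated in [8]. The selection of maximal points is due to Fine [4, 5]. Selecting them also for types in the shared signature, and approximating limit points by descending chains, are ideas of [8], which §3 extends from width one to any finite width. Representing counter values by the depth of points is a standard device of undecidability proofs in modal logic; see [3, Chapter 16]. Those proofs usually write the machine into the axioms, whereas $\beta_h$ does not depend on it.

## 2. Preliminaries

### 2.1. Frames and interpolants

We follow the terminology of [3]. All logics are normal extensions of K4 and all frames are transitive. We write $x\le y$, and say that $x$ *sees* $y$ or $y$ is *above* $x$, if $xRy$ or $x=y$. Put $\blacklozenge\varphi=\varphi\lor\Diamond\varphi$ and $\blacksquare\varphi=\varphi\land\Box\varphi$. The *cone* of $x$ is the set of points it sees. A *strict successor* of $x$ is a point $y$ with $xRy$ and not $yRx$. A point of $X$ is *maximal in* $X$ if it has no strict successor in $X$. We speak of $\psi$-maximal and $t$-maximal points for a formula $\psi$ and a type $t$.

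A general frame is *descriptive* if its internal sets are the clopen sets of a Stone topology in which $R$ is a closed relation. A rooted frame has *width* $\le n$ if it has no antichain of $n+1$ points. A logic has width $\le n$ if its rooted descriptive frames do.

The restriction of a frame to a nonempty internal set $V$ is a *subframe*. It is *cofinal* if every point seen from $V$ sees a point of $V$. A logic is a *(cofinal) subframe logic* if its frames are closed under (cofinal) subframes. K4, S4, Grz and GL are subframe logics. We use the following known results.

**Theorem 2.1.**

(a) [5, 15] *Every cofinal subframe logic has the finite model property, and so is decidable if finitely axiomatisable.*

(b) [4], [3, Chapter 10] *A rooted finitely generated descriptive frame of finite width has finite clusters and no infinite strictly ascending chains.*

Throughout, $\sigma$ is the set of variables common to $\varphi_1$ and $\varphi_2$. The *type* of a point is the set of $\sigma$-formulas true at it.

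**Theorem 2.2** ([8, §3])**.** *The formulas $\varphi_1,\varphi_2$ have no interpolant in $L$ iff there are models $\mathfrak M_1,\mathfrak M_2$, based on finitely generated descriptive frames for $L$, whose roots are $\sigma$-bisimilar and satisfy $\varphi_1$ and $\neg\varphi_2$, respectively. The implication from right to left holds for arbitrary frames for $L$. Between models on descriptive frames, equality of types is a $\sigma$-bisimulation.*

### 2.2. Omitting a binary tree

The tree $B_h$ consists of the binary words of length $\le h$ under the prefix order. The *height* of a node $\xi$ is $h-|\xi|$. A *copy* of $B_h$ in a frame is the image of a map $f$ such that $\xi\le\eta$ iff $f(\xi)\le f(\eta)$. The *rank* of a finite frame is the largest $h$ such that it contains a copy of $B_h$. Two sets are *separated* if no point of either sees a point of the other. Thus a copy of $B_{h+1}$ consists of a root and two separated copies of $B_h$, called its *halves*. Let

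$$\beta_h=\neg\Big(p_\varepsilon\land\bigwedge_{\xi\le\eta}\blacksquare(p_\xi\to\blacklozenge p_\eta)\land\bigwedge_{\xi\not\le\eta}\blacksquare(p_\xi\to\neg\blacklozenge p_\eta)\Big),$$

where $\xi,\eta$ range over $B_h$ and $\varepsilon$ is the empty word.

**Lemma 2.3.** *A Kripke or descriptive frame validates $\beta_h$ iff it contains no copy of $B_h$. The extensions of* K4, S4, Grz *and* GL *by $\beta_h$ are decidable subframe logics, and the first two are canonical.*

*Proof.* A refutation of $\beta_h$ yields a copy, by choosing witnesses from the root upwards.

Conversely, let $f$ be a copy. For $\xi\not\le\eta$, choose an internal set $U_{\xi\eta}\ni f(\eta)$ with $f(\xi)\notin\blacklozenge U_{\xi\eta}$. Starting from the leaves, put

$$X_\xi=\bigcap_{\eta\not\le\xi}U_{\eta\xi}\ \cap\bigcap_{\xi\not\le\eta}\neg\blacklozenge U_{\xi\eta}\ \cap\bigcap_{\xi<\eta}\blacklozenge X_\eta .$$

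Then $f(\xi)\in X_\xi$, and the valuation $p_\xi\mapsto X_\xi$ refutes $\beta_h$. This proves the first claim, and with it canonicity. A valuation refuting $\beta_h$ in a subframe also refutes it in the whole frame. The remaining claims now follow from Theorem 2.1(a). ∎

**Lemma 2.4.** *Let $P$ be a finite partial order.*

(a) *If $U$ is an up-set, then $\operatorname{rank}P\le\operatorname{rank}(P\setminus U)+\operatorname{rank}U+1$.*

(b) *Replacing points by nonempty finite chains does not change the rank.*

*Proof.* (a) Let $m$ and $n$ be the two ranks on the right. In a copy of $B_{m+n+2}$, some word of length $m+1$ would be mapped into $U$. This gives a copy of $B_{n+1}$ in $U$, which is impossible.

(b) If $\xi<\eta$ in a complete binary tree, then some node above $\xi$ is incomparable with $\eta$. So a copy cannot have two points in one of the new chains. ∎

## 3. Interpolant existence in logics of finite width

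Fix a cofinal subframe logic $L=\mathsf{K4}\oplus\lambda$ of width $\le n$. Let $\mathit{sub}(\chi)$ consist of $\top$ and the subformulas of $\chi$, and put $\ell=2+n|\mathit{sub}(\lambda)|$. Finite bisimilar models do not suffice even for GL.3 [8], so we work with finite descriptions of infinite ones.

**Definition 3.1.** A *pattern* is a pair of Kripke models $\mathfrak N_1,\mathfrak N_2$. The points of $\mathfrak N_i$ are:

- finitely many *plain* points, including a root $x_i$;
- finitely many disjoint *tails* $w_0,w_1,\dots$;
- finitely many *limit* points. Each tail is assigned a limit point $w_\infty$, and each limit point is assigned to at least one tail.

Every point has a *label*, a subset of $\mathit{sub}(\varphi_i)$ that determines the valuation, and a *colour*. The label of $w_k$ is that of $w_\infty$. The colour of $w_k$ is a pair $(c,k)$, where $c$ depends only on the tail. The colours of other points are not pairs.

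The relation $R$ is *uniform*. This means that whether $xRy$ holds does not depend on the index of a tail member, except that for two tail members it may depend on how their indices compare. The *size* of the pattern is the number of plain points, limit points and tails.

A pattern is *good* if the following conditions hold.

**(frame)** Each $\mathfrak N_i$ is transitive and of width $\le n$, and every non-plain point has a plain strict successor.

**(tail)** $w_k$ is a strict successor of $w_{k+1}$, and $w_\infty Rw_k$. If $w_\infty Ry$ and $y$ is not a limit point, then $w_kRy$ for all $k$ greater than the index of $y$ (for all $k$ if $y$ is plain).

**(label)** Labels respect the Booleans. A subformula $\Diamond\psi$ is in the label of $x$ iff $\psi$ is in the label of an $R$-successor of $x$, and then this successor can be chosen plain. The label of $x_1$ contains $\varphi_1$, and that of $x_2$ omits $\varphi_2$.

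**(colour)** Equality of colours is a $\sigma$-bisimulation between $\mathfrak N_1$ and $\mathfrak N_2$ relating $x_1$ to $x_2$.

**(axiom)** Every set of at most $\ell$ non-limit points of $\mathfrak N_i$ that meets all final clusters induces a frame validating $\lambda$.

**Lemma 3.2.** *If there is a good pattern, then $\varphi_1,\varphi_2$ have no interpolant in $L$.*

*Proof.* Let $W^\circ$ be the set of non-limit points of $\mathfrak N_i$. It has width $\le n$, has no infinite strictly ascending chains, and has the same final clusters as $\mathfrak N_i$.

Suppose a valuation on $W^\circ$ refutes $\lambda$ at $y$. Select $y$ and, for each $\psi\in\mathit{sub}(\lambda)$, one $\psi$-maximal point from every cluster containing such a point. The selected set has at most $\ell$ points and meets all final clusters. By induction on subformulas it refutes $\lambda$, contrary to **(axiom)**. So the Kripke frame $W^\circ$ validates $L$.

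Call a set $X$ in $\mathfrak N_i$ internal if, for every tail, $w_k\in X\Leftrightarrow w_\infty\in X$ holds for almost all $k$. If $x$ has an $R$-successor in an internal set $X$, then it has one in $X\cap W^\circ$, because $w_\infty Rw_k$. Together with **(tail)**, this shows that internal sets are closed under $\Diamond$. It also shows that $X\mapsto X\cap W^\circ$ embeds their algebra into the algebra of all subsets of $W^\circ$.

Thus each $\mathfrak N_i$ is a model on a general frame for $L$. Now apply **(label)**, **(colour)** and Theorem 2.2. ∎

For the converse, note that the topology of a finitely generated descriptive frame is compact and metrisable. A point is isolated iff its singleton is internal.

**Lemma 3.3.** *In a rooted finitely generated descriptive frame of finite width:*

(a) *every sequence of distinct points converging to $w$ has a subsequence $(w_k)$ in which $w_k$ is a strict successor of $w_{k+1}$; moreover, $wRw_k$ and $wRw$;*

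(b) *the maximal points of any internal set are isolated, and so the isolated points are dense.*

*Proof.* (a) There are no infinite clusters, antichains or strictly ascending chains. So Ramsey's theorem gives a strictly descending subsequence. The other claims hold because $R$ is closed.

(b) A non-isolated point $w$ of a clopen set $X$ is the limit of a sequence of distinct points of $X$. By (a), $w$ has a strict successor in $X$. ∎

**Lemma 3.4.** *If $\varphi_1,\varphi_2$ have no interpolant in $L$, then there is a good pattern of size $O(|\varphi_1|+|\varphi_2|)$.*

*Proof.* Take $\mathfrak M_i$ with roots $x_i$ from Theorem 2.2. We select points in four steps.

**Step 1.** For each $\psi\in\mathit{sub}(\varphi_i)$, select one $\psi$-maximal point from every cluster of $\mathfrak M_i$ containing such a point. These points are isolated. Let $T$ consist of their types and the common type of the roots.

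**Step 2.** Let $t\in T$, and let $C$ be a cluster of either model containing a $t$-maximal point. If $C$ contains an isolated point of type $t$, select one.

Otherwise, let $\chi_k$ be the conjunction of the first $k$ formulas in an enumeration of $t$. Choose a $\chi_k$-maximal point $y_k$ above $C$, and let $t_k$ be its type. If $y_k$ were in $C$, the points of type $t$ in $C$ would be $\chi_k$-maximal and hence isolated. So $y_k\notin C$, and therefore $t_k\ne t$. Passing to a subsequence, we may assume that the $t_k$ are distinct and that $y_k$ converges to a point $y$. This point has type $t$ and is above $C$, so $y\in C$.

Every $t_k$-maximal point $z$ of either model is $\chi_k$-maximal, and hence isolated. Indeed, suppose $zRz'$ and $z'\models\chi_k$. Then $y_k$ has a successor $y'$ of the same type as $z'$, and $y'Ry_k$ by maximality. So $z'$ has a successor of type $t_k$, which gives $z'Rz$.

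For each $k$, select one $t_k$-maximal point from every cluster of either model containing such a point, including $y_k$. After passing to a subsequence, these points form at most $2n$ convergent sequences as in Lemma 3.3(a). Select their limits too. The limits are non-isolated, have type $t$, and include $y$.

**Step 3.** We now have finitely many sequences. By Ramsey's theorem, restrict all of them to one infinite set of indices on which $R$, equality of points and equality of types are uniform. Discard initial members so that no member is in a final cluster and each agrees with its limit on $\mathit{sub}(\varphi_i)$.

Types are distinct along each sequence. So members with different indices have different types, none of these types is in $T$, and any two sequences coincide or are disjoint. The sequences are our tails, their limits are the limit points, and the other selected points are plain.

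**Step 4.** If $x_i$ is isolated, select it as a plain point. Otherwise, by Lemma 3.3, $x_i$ is reflexive and is the limit of a strictly descending sequence of isolated points $v_k$, which we may take all reflexive or all irreflexive. In this case, add a new plain root $x_i^*$ strictly below the selected points. It is reflexive iff the $v_k$ are, and it inherits the formulas and type of $x_i$. For any finite set $Y$ of isolated points, $Y\cup\{x_i^*\}$ is isomorphic to $Y\cup\{v_k\}$ for all large $k$.

Label the points by the subformulas true at them and colour them by their types, naming the types of a tail by pairs $(c,k)$. Conditions **(frame)** and **(label)** follow from Step 1. Condition **(tail)** follows from Lemma 3.3(a) and uniformity, since $\Diamond\{y\}$ is clopen for isolated $y$. Condition **(colour)** holds because, for every selected type $s$, each point with a successor of type $s$ has a selected successor of type $s$.

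Finally, a finite set of isolated points that meets all final clusters is a cofinal subframe of the frame of $\mathfrak M_i$. Together with Step 4, this gives **(axiom)**. The size is $O(n^3(|\varphi_1|+|\varphi_2|))$. ∎

*Proof of Theorem 1.2.* To verify that there is no interpolant, guess a pattern of linear size. Each condition of goodness quantifies universally over at most $\ell$ points. Its existential witnesses are plain or have the colour of one of these points. Also, final clusters consist of plain points. By uniformity, it suffices to check the conditions for indices below $\ell$, which takes polynomial time.

For hardness, a Boolean formula $\varphi$ is a tautology iff $\top$ and $\varphi$ have an interpolant in $L$. ∎

## 4. Interpolant existence in logics omitting a binary tree

Fix $h\ge14$, and call a frame *free* if it contains no copy of $B_h$.

A *machine* has finitely many states, an initial state $q_1$, and two counters that are initially zero. An instruction applies to a given state and given outcomes of the two zero tests. It prescribes a new state and increments $\delta_1,\delta_2\in\{-1,0,1\}$, and never decrements a zero counter. At most one instruction applies to each configuration, and the machine halts if none does. Halting is undecidable [11].

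**Theorem 4.1.** *From a machine one can compute formulas $\varphi_1,\varphi_2$ with the following properties.*

(a) *If $\varphi_1$ and $\neg\varphi_2$ hold at the $\sigma$-bisimilar roots of two models on free frames, then the machine does not halt and the second model is infinite.*

(b) *If the machine does not halt, then, for every $k$, there are finite free models of $\varphi_1$ and $\neg\varphi_2$ whose roots agree on all $\sigma$-formulas of modal depth $\le k$. They can be based on partial orders, and also on strict partial orders.*

*Proof of Theorem 1.1.* If the machine halts, then (a), Theorem 2.2 and Lemma 2.3 give an interpolant in $\mathsf{K4}\oplus\beta_h$, and hence in $L$. If it does not halt, then (b) excludes interpolants of every modal depth in $\mathsf{Grz}\oplus\beta_h$ and in $\mathsf{GL}\oplus\beta_h$, and hence in $L$. In the latter case, by (a), there is no finite bisimilar pair. ∎

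We prove Theorem 4.1 in four stages. In §4.1 we show how $\beta_h$ can enforce many independent comparability constraints. The formulas are defined in §4.2, and (a) and (b) are proved in §4.3 and §4.4.

### 4.1. Tests

We distinguish the following nodes of $B_h$, each of height equal to its subscript:

$$t_i=0^{h-i}\quad(9\le i\le h),\qquad l_i=t_9\,0^{9-i},\quad r_i=t_9\,1\,0^{8-i}\quad(0\le i\le8).$$

The chain $t_h,\dots,t_{10}$ is the *trunk*, and $t_9$ is the *apex*.

A *test* $j$ is declared *one-sided* or *two-sided*. Its *core* consists of the trunk, the apex, $l_8,\dots,l_0$ and $r_8$, together with $r_7,\dots,r_0$ if $j$ is two-sided. The other nodes form its *padding*, which splits into complete binary trees:

- a tree $S_i$ of height $i$ attached to $t_{i+1}$, for $9\le i<h$;
- a *left* tree $D_i$ of height $i$ attached to $l_{i+1}$, for $i\le7$;
- if $j$ is two-sided, a *right* tree $D_i'$ of height $i$ attached to $r_{i+1}$, for $i\le7$;
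- if $j$ is one-sided, two *right* trees of height 7 attached to $r_8$.

The pair $(r_8,l_0)$ is *crossing*. For two-sided tests, so is $(l_8,r_0)$.

The test has a variable $\xi^j$ for each node $\xi$. A point satisfying $\xi^j$ is *marked* $\xi$. All tests share the trunk variables, which we write as $t_h,\dots,t_{10}$. Tests may share other core variables, but not padding variables. Let $\Gamma_j$ be the conjunction of

- $\blacksquare(\xi^j\to\blacklozenge\eta^j)$, for every padding node $\eta$ with parent $\xi$;
- $\blacksquare(\xi^j\to\neg\blacklozenge\eta^j)$, for every non-crossing pair with $\xi\not\le\eta$.

We call the conjuncts of the second kind *negative*.

**Lemma 4.2.** *Suppose $\Gamma_j$ holds at the root of a model on a free frame. Let $f$ be a monotone map from the core into the model with $f(\xi)\models\xi^j$ for all $\xi$. Then $f(\xi)\le f(\eta)$ for some crossing pair $(\xi,\eta)$.*

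*Proof.* The positive conjuncts extend $f$ to a monotone map on $B_h$ with $f(\xi)\models\xi^j$. If the conclusion failed, the negative conjuncts would make $f$ a copy of $B_h$. ∎

The next lemma is a converse: if a model of small rank respects some tests, then all their padding can be added without creating $B_h$.

Let $P$ be a model on a finite partial order in which trunk and padding variables are false everywhere, and fix a test $j$.

- The *left level* of $x$ is the largest $i$ such that $x$ sees a point marked $l_i$, or 0 if there is none.
- A *left link* is a point whose left level is between 2 and 6.
- A *left tip* of $x$ is a point of left level 0 that lies above a left link above $x$.

The right-hand notions are defined using the $r_i$. We say that $P$ *passes* $j$ if there is an up-set $U_j$, containing all marked points, such that the following hold.

**(order)** The negative conjuncts of $\Gamma_j$ hold throughout $P$.

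**(chain)** The points of positive left level above any left link form a chain. If $j$ is two-sided, the same holds on the right.

**(cross)** Suppose a point of $U_j$ sees a point $x$ of left level 8 and a point $y$ of right level 8. Then $y$ sees all left tips of $x$, or $j$ is two-sided and $x$ sees all right tips of $y$.

**Lemma 4.3.** *Suppose $P$ has rank $\le4$ and passes each of finitely many tests. Then $P$ extends to a model $P^+$ on a finite free partial order in which all the $\Gamma_j$ hold at the root. The extension adds the trunk below $P$ and an up-set of points where only padding variables are true.*

*Proof.* Add the trunk below $P$ and, for each $j$, a separate copy of its padding. Each new point satisfies only its own variable. Extend the order by the following edges and close under transitivity.

1. Every point marked by a core node $\xi\ne t_9$ of $j$ is put below all padding nodes $\eta>\xi$ of $j$.
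2. Every point of $P\setminus U_j$ is put below a fixed leaf $e_j$ of the tree $S_9$ of $j$.
3. The root $o_j$ of the tree $S_{h-1}$ of $j$ is put below all padding points of every other test $j'$, except $o_{j'}$.

A point of $P$ with left level $i$ sees exactly the left trees $D_0,\dots,D_{i-1}$ of $j$. So the sets of left padding points seen from points of $P$ are nested. The same holds on the right.

The positive conjuncts of $\Gamma_j$ hold by 1. The negative ones are clear at trunk and padding points. A point of $P$ marked $\xi$ lies in $U_j$, so it does not see $e_j$. It can therefore see a padding node $\eta$ of $j$ only through a point marked $\xi'<\eta$, and then $\xi\le\xi'$ by **(order)**. Thus $\Gamma_j$ holds.

Suppose now that $P^+$ contains a copy of $B_h$. We derive a contradiction in four steps.

**Step 1: only one test matters.** The padding points seen from $P$ have height $\le7$. By Lemma 2.4(a), the cone of a point of $P$ has rank $\le12<h-1$. So each half of our copy is rooted in the trunk or at some $o_j$. Since the trunk is a chain, one half is rooted at some $o_j$.

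The other half avoids the cone of $o_j$. If its root were $o_{j'}$, its remaining points would be padding points of $j$ outside $S_{h-1}$. This is impossible, because only one of those has height $\ge h-2$. So this half lies in the cone of $t_{h-1}$ and uses no padding of other tests. From now on, we delete that padding.

**Step 2: removing the trunk.** For $10<i<h$, the cone of $t_i$ consists of $t_i$ and two separated parts, $S_{i-1}$ and the cone of $t_{i-1}$. The first part cannot contain two separated copies of $B_{i-1}$. So if the cone of $t_i$ contains $B_i$, the cone of $t_{i-1}$ contains $B_{i-1}$.

Consequently, the cone of $t_{10}$ contains two separated copies of $B_9$. Their roots lie in $S_9$ or in $P$, and not both lie in $S_9$.

**Step 3: separating left from right.** We use two observations.

(i) A copy of $B_m$ rooted in $P$, with $m\ge6$, contains a left or right padding point outside $D_0\cup D_0'$. Otherwise its padding points would form an antichain, and Lemma 2.4(a) would give $m\le5$.

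(ii) Two separated copies rooted in $P$ cannot both contain left padding points, and cannot both contain right ones. This follows from nestedness.

The halves of a copy of $B_9$ rooted in $P$ are themselves rooted in $P$. By (i) and (ii), one half contains left but no right padding points, and the other contains right but no left ones. By (ii) again, our two copies of $B_9$ are not both rooted in $P$. So one of them is $S_9$, which contains $e_j$. The other is then rooted in $U_j$ and omits $e_j$.

Let $x$ be the root of its half with left padding, and $y$ the root of its other half.

**Step 4: finding tips.** By (i) and (ii), the halves of the copy of $B_8$ at $x$ are not both rooted in $P$. So one of them is $D_7$, and $x$ has left level 8. The other is rooted in $P$, at a point that does not see $D_7$. For the same reason, one half of this copy of $B_7$ is $D_6$. Its other half $C$ is a copy of $B_6$ rooted at a point $x'\in P$ that does not see $D_6$. By (i), $x'$ is a left link.

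By **(chain)**, the points of positive left level above $x'$ form a chain together with the one-point tree $D_0$. Hence these points and $D_0,\dots,D_5$ contain no antichain with more than $1+2+\dots+32=63$ elements. But $C$ has 64 leaves. So $C$ contains a left tip of $x$, and $y$ does not see this tip.

The point $y$ sees right padding. If $j$ is one-sided, it therefore has right level 8. If $j$ is two-sided, the symmetric argument shows that $y$ has right level 8 and has a right tip that $x$ does not see. Both cases contradict **(cross)**. ∎

### 4.2. The formulas

The shared signature $\sigma$ consists of the trunk variables and

$$\mathsf o,\ \mathsf i,\ \mathsf m,\ \mathsf u,\ \mathsf v,\ \mathsf g,\ \mathsf s_q\ (q\text{ a state}),\ \mathsf a,\ \mathsf a',\ \mathsf b,\ \mathsf b',\ \mathsf c_1,\ \mathsf c_2,\ \mathsf d,\ \mathsf d'.$$

We tacitly add tautologies so that all of these occur in both formulas. Put $\mathsf s=\bigvee_q\mathsf s_q$ and

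$$\Delta\chi=\blacklozenge(\mathsf d\land\blacklozenge(\mathsf d'\land\chi)).$$

The *depth* of a point is $dp(x)=\sup\{n\mid x\models\Delta^n\top\}$. It does not increase along $\le$. For a variable $\tau\in\sigma$, let $\mu_\tau(x)$ be the least depth of a $\tau$-point above $x$, or $\infty$ if there is none. Both quantities are invariant under $\sigma$-bisimulations.

The $n$th configuration $(q,\kappa_1,\kappa_2)$ will be represented by an $\mathsf s_q$-point with $\mu_{\mathsf a}=2n$ and $\mu_{\mathsf c_i}=2n+1+\kappa_i$. We call $\mathsf a,\mathsf c_1,\mathsf c_2$ the *registers*.

We use the tests in the table below. Here $\tau$ ranges over the registers, $\tau'$ over the registers and $\mathsf b$, and $c$ over $\{1,2,3\}$. Variables not specified in the table, other than the trunk variables, are fresh.

| test | sides | apex variable | other named variables |
|---|---|---|---|
| $I$ | one | $\mathsf o$ | |
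| $G$ | two | $\mathsf o$ | $l_8^G=\mathsf x$, $r_8^G=\mathsf y$ |
| $E$ | one | $\mathsf z$ | |
| $(\tau,\tau,0)$ | one | $\mathsf z$ | $r_8=\mathsf{next}_\tau$ |
| $(\tau',\tau,c)$ | one | $\mathsf z$ | $r_8=\mathsf{min}_\tau$ |

For one-sided $j$, put

$$\langle j\rangle\chi=\blacklozenge(l_8^j\land\blacklozenge(l_7^j\land\dots\blacklozenge(l_1^j\land\chi)\dots)).$$

For the test $G$, put

$$\mathit{Left}=\blacklozenge(l_7^G\land\dots\blacklozenge(l_0^G\land\mathsf a')\dots),\qquad \mathit{Right}=\blacklozenge(r_7^G\land\dots\blacklozenge(r_0^G\land\mathsf b')\dots).$$

Comparisons of $\mu_\tau$ with constants are expressed by $[\tau\ge c]=\blacksquare(\tau\to\Delta^c\top)$ and $[\tau\le c]=\neg[\tau\ge c+1]$. The following formulas will compare $\mu_{\tau'}$ with the value $\bar\tau$ of the register $\tau$ at a $\mathsf z$-point below:

$$[\tau'\ge\bar\tau+c]=\blacksquare(\tau'\to\Delta^c\mathsf{next}_\tau),$$

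$$[\tau'\le\bar\tau+c]=\langle j\rangle\big(\tau'\land\neg\Delta^c\blacklozenge(\mathsf d\land\neg l_0^j)\big),\quad\text{where }j=(\tau',\tau,c).$$

The first of these involves no test and is used for any $\tau'\in\sigma$ and $c\ge1$. An equation in brackets abbreviates the conjunction of the two inequalities.

Now define

$$\varphi_1=\Gamma_I\land t_h\land\blacklozenge(t_{h-1}\land\dots\blacklozenge(t_{10}\land\blacklozenge(\mathsf o\land\mathit{Init}))\dots),$$

where

$$\begin{aligned}
\mathit{Init}={}&\langle I\rangle\big(\mathsf i\land\mathsf s_{q_1}\land\blacksquare(\mathsf u\to l_0^I)\land[\mathsf a=2]\land[\mathsf c_1=3]\land[\mathsf c_2=3]\big)\\
&\land\blacklozenge\big(r_8^I\land\mathsf i\land\mathsf v\land[\mathsf b'\ge2]\big)\\
&\land\blacklozenge\big(r_8^I\land\mathsf m\land\blacklozenge(\mathsf g\land[\mathsf b\le1]\land[\mathsf a'\ge5])\big).
\end{aligned}$$

The formula $\varphi_2$ is the negation of the conjunction of all $\Gamma_j$ with $j\ne I$ and the following formulas, each prefixed by $\blacksquare$. We write $\mathit{Pas}$ for $\blacksquare(\mathsf a\to\mathit{Left})$.

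**(A1)** $(\mathsf i\land\mathsf s\to\mathsf z)\land(\mathsf i\land\mathsf v\to\mathsf x)$.

**(A2)** $\mathsf x\to\blacksquare(\mathsf s\to\mathsf z\lor\mathit{Pas})\land\blacksquare(\mathsf v\to\mathsf x\lor\mathit{Pas})$.

**(A3)** $\mathsf m\to\blacksquare\big(\mathsf g\to\mathsf y\land\blacksquare(\mathsf b\to\mathit{Right})\big)$.

**(A4)** $\mathsf z\to[\tau\le\bar\tau+0]\land\blacksquare(\tau\to\mathsf{min}_\tau\lor\Delta\mathsf{next}_\tau)$, for each register $\tau$.

**(A5)** $\mathsf z\land\mathsf s_q\to\bigvee\big(\mathit{Zero}_1\land\mathit{Zero}_2\land\blacklozenge(\mathsf u\land\langle E\rangle\chi_s\land\blacklozenge\chi_v\land\blacklozenge\chi_g)\big)$, for each state $q$.

The disjunction in (A5) ranges over the instructions for $q$. The formula $\mathit{Zero}_i$ is $[\mathsf c_i\le\bar{\mathsf a}+1]$ if the instruction requires counter $i$ to be zero, and $[\mathsf c_i\ge\bar{\mathsf a}+2]$ otherwise. For an instruction with new state $q'$ and increments $\delta_i$,

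$$\begin{aligned}
\chi_s&=\mathsf s_{q'}\land\blacksquare(\mathsf u\to l_0^E)\land[\mathsf a=\bar{\mathsf a}+2]\land\bigwedge_{i=1,2}[\mathsf c_i=\bar{\mathsf c}_i+2+\delta_i],\\
\chi_v&=\mathsf v\land r_8^E\land[\mathsf a\le\bar{\mathsf a}+2]\land[\mathsf b'\ge\bar{\mathsf a}+2],\\
\chi_g&=\mathsf g\land[\mathsf b\le\bar{\mathsf a}+1]\land[\mathsf a'\ge\bar{\mathsf a}+5].
\end{aligned}$$

Informally, a $\mathsf z$-point performs one step of the machine. The points it creates need not satisfy $\mathsf z$; they may be *passive*, that is, satisfy $\mathit{Pas}$. The bisimulation places copies of them above an $\mathsf x$-point. The test $G$, applied to a *guard* satisfying $\mathsf g$, prevents these copies from being passive. By (A2), the process then continues.

### 4.3. From bisimilar models to computations

Let $\mathfrak M_1,\mathfrak M_2$ be as in Theorem 4.1(a), and let $\sim$ be the largest $\sigma$-bisimulation on their disjoint union. This is an equivalence relation with the back-and-forth property for $\le$. The formula $\varphi_1$ provides a chain of trunk points in $\mathfrak M_1$, followed by a point satisfying $\mathsf o\land\mathit{Init}$. So $\mathfrak M_2$ also has a chain of trunk points, followed by an equivalent point $o$.

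Lemma 4.2 has the following consequence, for $I$ in $\mathfrak M_1$ and for the other one-sided tests in $\mathfrak M_2$.

**(incl)** Suppose $z$ lies above the trunk chain and satisfies the apex variable of $j$, and $z\le p\models\langle j\rangle\chi$. Then there is a $\chi$-point $p'\ge p$ such that every $r_8^j$-point above $z$ sees every $l_0^j$-point above $p'$.

**Lemma 4.4.** *Let $o\le z\le p$, where $z\models\mathsf z$ and $\mu_\tau(z)=e<\infty$ for a register $\tau$. Let $c\ge1$.*

(a) *If $p\models[\tau'\ge\bar\tau+c]$, then $\mu_{\tau'}(p)\ge e+c$.*

(b) *If $p\models[\tau'\le\bar\tau+c]$, then $\mu_{\tau'}(p)\le e+c$.*

*Proof.* Consider any test $j=(\tau',\tau,c)$, allowing $c=0$. We first show that

$$p\models[\tau'\le\bar\tau+c]\ \text{ and }\ z\le y\models r_8^j\quad\text{imply}\quad\mu_{\tau'}(p)\le dp(y)+c.\tag{1}$$

Take $p'$ from **(incl)**, so that $p'\models\tau'\land\neg\Delta^c\blacklozenge(\mathsf d\land\neg l_0^j)$. Suppose $dp(p')\ge c+m$ with $m\ge1$. Then $p'\models\Delta^c\blacklozenge(\mathsf d\land\Delta^m\top)$. The witness of $\mathsf d\land\Delta^m\top$ must satisfy $l_0^j$, so $y$ sees it. Hence $dp(y)\ge m$, which proves (1).

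By (A4), we can apply (1) with $p=z$ and $j=(\tau,\tau,0)$. So every $\mathsf{next}_\tau$-point above $z$ has depth $\ge e$, which gives (a). It also follows that a $\tau$-point of depth $e$ above $z$ cannot satisfy $\Delta\mathsf{next}_\tau$. By (A4), it satisfies $\mathsf{min}_\tau$. Taking this point as $y$ in (1) gives (b). ∎

Say that $x$ *covers* $z$ if every $\mathsf u$-point above $z$ is $\sim$-equivalent to a point above $x$. This relation is invariant under $\sim$ in both arguments. If $x$ covers $z$, then $x$ covers every point above $z$.

*Proof of Theorem 4.1(a).* We find an $\mathsf m$-point $m\ge o$ for which the following holds for every $n\ge1$. The machine has an $n$th configuration $(q_n,\kappa_{1,n},\kappa_{2,n})$, and there are points $z,x,g$ above $o$ such that:

1. $z\models\mathsf z\land\mathsf s_{q_n}$, $\ \mu_{\mathsf a}(z)=2n$, and $\mu_{\mathsf c_i}(z)=2n+1+\kappa_{i,n}$;
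2. $x\models\mathsf x$ and $\mu_{\mathsf b'}(x)\ge2n$;
3. $m\le g\models\mathsf g$, $\ \mu_{\mathsf b}(g)\le2n-1$, and $\mu_{\mathsf a'}(g)\ge2n+3$;
4. both $x$ and $m$ cover $z$.

This suffices, since the points $z$ for different $n$ are distinct.

*Basis.* Apply **(incl)** to $\mathit{Init}$ in $\mathfrak M_1$. The $\mathsf v$-point and the $\mathsf m$-point given by $\mathit{Init}$ see every $\mathsf u$-point above its $\mathsf s_{q_1}$-point. Take equivalent points $x,m,z$ above $o$, and a point $g\ge m$ equivalent to the $\mathsf g$-point of $\mathit{Init}$. By (A1), conditions 1–4 hold for $n=1$.

*Induction step.* By (A5), some disjunct holds at $z$. By Lemma 4.4, its formulas $\mathit{Zero}_i$ describe the actual counters. So its instruction applies, and the $(n+1)$st configuration exists.

We obtain a $\mathsf u$-point $u\ge z$ and points $s',v',g'\ge u$ satisfying $\chi_s,\chi_v,\chi_g$, respectively. By **(incl)** for $E$, we may assume that $v'$ covers $s'$. By Lemma 4.4, the $\mu$-values of $s',v',g'$ are those required of $z,x,g$ for $n+1$. In addition, $\mu_{\mathsf a}(v')\le2n+2$.

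Since $x$ covers $z$, there are points $s''\sim s'$ and $v''\sim v'$ above $x$. We claim that neither satisfies $\mathit{Pas}$.

Suppose one does. Then $x$ sees an $\mathsf a$-point of depth $\le2n+2$ satisfying $\mathit{Left}$. This gives a chain marked $l_8,\dots,l_0$ for $G$, starting at $x$ and ending at an $\mathsf a'$-point $a$ of depth $\le2n+2$. By condition 3 and (A3), there is also a chain marked $r_8,\dots,r_0$, starting at $g$ and ending at a $\mathsf b'$-point $b$ of depth $\le2n-1$. Lemma 4.2, with apex $o$, gives $g\le a$ or $x\le b$. The first contradicts condition 3, and the second contradicts condition 2.

By (A2), it follows that $s''\models\mathsf z$ and $v''\models\mathsf x$. Since $m$ covers $z$, there is a point $g''\sim g'$ above $m$. Both $v'$ and $m$ cover $s'$, so both $v''$ and $m$ cover $s''$. Thus $s'',v'',g''$ satisfy conditions 1–4 for $n+1$. ∎

### 4.4. From computations to models

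Suppose the machine has an infinite run $(q_n,\kappa_{1,n},\kappa_{2,n})$, $n\ge1$. We first build two finite models depending on parameters $M$ and $N$ with $1\le N\le M-2$. The parameters are chosen at the end.

**The common quotient.** The partial order $Q$ contains a chain

$$d_J<d_J'<\dots<d_1<d_1'<\star,$$

where $J$ is the largest index needed below. It also contains a point $m$ and, for $1\le n\le M$, the points $u_n,s_n,v_n,g_n,a_n,a_n',b_n,b_n',c_{1,n},c_{2,n}$. The order is generated by the chain and the following relations, whenever the points involved exist:

$$\begin{gathered}
u_n<s_n,\ v_n,\ g_n;\qquad s_n,\ v_n<u_{n+1},\ a_n,\ c_{1,n},\ c_{2,n};\\
u_1<m<g_1,\ u_2,\ a_1,\ c_{1,1},\ c_{2,1};\qquad g_n<b_n;\qquad g_n<a_p'\ \ (p\ge n+2);\\
a_n<a_n'<d_{2n};\qquad b_n<b_n'<d_{2n-1};\qquad c_{i,n}<d_{2n+1+\kappa_{i,n}}.
\end{gathered}$$

Each point other than $\star$ satisfies the variable of the same name, with $s_n\models\mathsf s_{q_n}$. In addition, $u_1\models\mathsf o$ and $s_1,v_1\models\mathsf i$.

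We have $dp(d_p)=p$, and the depths of $a_n,b_n,c_{i,n}$ strictly increase with $n$. Therefore

$$\begin{gathered}
\mu_{\mathsf a}(s_n)=\mu_{\mathsf a}(v_n)=2n,\qquad\mu_{\mathsf c_i}(s_n)=2n+1+\kappa_{i,n},\\
\mu_{\mathsf b'}(v_n)\ge2n,\qquad\mu_{\mathsf b}(g_n)=2n-1,\qquad\mu_{\mathsf a'}(g_n)\ge2n+3.
\end{gathered}\tag{2}$$

**Installing a test.** Both models will consist of copies of parts of $Q$ in which every point is replaced by a chain of eight *duplicates*. These are numbered $7,\dots,0$ from bottom to top and inherit the $\sigma$-valuation.

Let $p,y$ be incomparable points of one copy, such that the points seen by $p$ but not by $y$ form a chain. To *install* a one-sided test at $(p,y)$, we mark:

- duplicate $i$ of $p$ by $l_{i+1}$;
- all duplicates of the other points seen by $p$ but not by $y$ by $l_1$;
- all duplicates of the points seen by both by $l_0$;
- all duplicates of $y$ by $r_8$.

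Suppose the apex variable holds only strictly below $p$ and $y$. Then **(order)**, **(chain)** and **(cross)** hold within this copy. Indeed, all left links are duplicates of $p$, and all left tips are seen by every duplicate of $y$.

**The first model.** Let $P_1$ be $Q$ with every point replaced by its duplicates. Install $I$ at $(s_1,v_1)$ and at $(s_1,m)$; the two installations give the same left marks. Then $P_1$ passes $I$ with $U_I=P_1$. By (2), $\mathit{Init}$ holds at the duplicates of $u_1$.

**The second model.** Take the disjoint union of the following parts of $Q$:

- $Q^0$, obtained by deleting $m$, all $s_n$, and all $u_n,v_n,g_n$ with $n>N$;
- $Q^n$, the cone of $s_n$, for $1\le n\le N$;
- $Q^*$, the cone of $m$.

Superscripts indicate the copy to which a point belongs. Add the edges

$$u_n^0<s_n^n\ \ (n\le N),\qquad u_1^0<m^*,\qquad v_N^0<u_{N+2}^N,$$

and replace every point by its duplicates. Finally, add two kinds of *cross edges*, each ending at duplicate 0 only:

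- from the duplicates of $q^0$ to $(b_p')^*$, whenever $q$ is some $u_n$ or $v_n$ and $q<b_p'$ in $Q$;
- from the duplicates of $g_n^*$ to every copy of $a_p'$ in $Q^1,\dots,Q^N$ with $p\ge n+2$.

Let $P_2$ be the transitive closure. Every added edge goes strictly upwards in $Q$, so this is a partial order.

For the test $G$, make $\mathsf x$ true at the duplicates of the $v_n^0$, and $\mathsf y$ at those of the $g_n^*$. Mark duplicate $i$ of $(a_p')^n$ by $l_i$ whenever $p>n\ge1$. Mark duplicate $i$ of every $(b_p')^*$ by $r_i$.

The other tests are placed in each $Q^n$, $1\le n\le N$, as follows. Make $\mathsf z$ true at the duplicates of $s_n^n$, and install $E$ at $(s_{n+1},v_{n+1})$. For a register $\tau$, let $\tau_n$ be the corresponding point $a_n$, $c_{1,n}$ or $c_{2,n}$, and let $e$ be its depth.

- Install $(\tau,\tau,0)$ at $(\tau_n,d_{e+1}')$. This makes $\mathsf{next}_\tau$ true at the duplicates of $d_{e+1}'$.
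- Make $\mathsf{min}_\tau$ true at the duplicates of $\tau_n$.
- For $c\ge1$, install $(\tau',\tau,c)$ at $(p,\tau_n)$, where $p$ is the $\tau'$-point of $Q^n$ of depth $e+c$, if there is one.

**Lemma 4.5.** *$P_1$ and $P_2$ have rank $\le4$. The model $P_2$ passes all tests $j\ne I$, and* (A1)–(A5) *hold throughout it.*

*Proof.* *Rank.* Divide the points into four layers: the duplicates of the $u_n^0$ and $v_n^0$; all other duplicates of the $u_n,v_n,s_n$ and $m$; the duplicates of the $g_n$; and the rest. No edge leads to an earlier layer. Within the first, third and fourth layers, every cone is a chain, so these layers have rank 0.

In the second layer, different copies are separated. Before duplication, two incomparable points of one copy have the same strict successors in this layer. So it has rank $\le1$ by Lemma 2.4(b). Lemma 2.4(a) now gives the bound 4. The same argument applies to $P_1$.

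*One-sided tests.* Let $U_j$ consist of all duplicates of points in $Q^1,\dots,Q^N$. No edge leaves any of these copies. Edges entering a chain of duplicates from outside end at duplicate 7 or duplicate 0, so they create no further links. Hence the tests are passed.

*The test $G$.* Put $U_G=P_2$. Conditions **(order)** and **(chain)** hold because cross edges end at points that see no marks for $G$ other than $l_0$ or $r_0$.

For **(cross)**, let $x$ have left level 8 and $y$ right level 8. Then $x$ is a duplicate of some $q^0$ with $q\in\{u_1,v_1,\dots,u_N,v_N\}$. Suppose $x$ misses a right tip of $y$. This tip lies above a link in some $(b_n')^*$, and $y$ sees that link only through a duplicate of $g_n^*$.

Since $x$ has no cross edge to $(b_n')^*$, we have $q\not\le u_n$. So $q\ge v_n$, and $n\le N$. Thus $x$ sees left links only in the copies $Q^{n'}$ with $n'>n$, and above $u_{N+2}^N$. All these links are duplicates of points $a_p'$ with $p\ge n+2$. The cross edges from $g_n^*$ show that $y$ sees all left tips of $x$.

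*The axioms.* (A1) and (A3) are immediate. For (A2), consider an $\mathsf s$- or $\mathsf v$-point above an $\mathsf x$-point. Either it is a duplicate of some $s_n^n$ or $v_n^0$, or it lies in some $Q^n$ strictly above $s_n$. In the latter case it sees only those $a_p$ with $p>n$, so it satisfies $\mathit{Pas}$.

Now fix $Q^n$ and a register $\tau$, with $e$ as above. Axiom (A4) holds because every $\tau$-point other than $\tau_n$ has depth $>e$. Let $q$ be one of $s_n,s_{n+1},v_{n+1},g_{n+1}$, and let $c\ge1$. By construction, the duplicates of $q$ satisfy $[\tau'\ge\bar\tau+c]$ if $\mu_{\tau'}(q)\ge e+c$. They satisfy $[\tau'\le\bar\tau+c]$ if $\mu_{\tau'}(q)=e+c$. By (2), the disjunct of (A5) for the $n$th step therefore holds at the duplicates of $s_n^n$, with witnesses $u_{n+1},s_{n+1},v_{n+1},g_{n+1}$. ∎

*Proof of Theorem 4.1(b).* By Lemmas 4.3 and 4.5, the finite free models $P_1^+$ and $P_2^+$ satisfy $\varphi_1$ and $\neg\varphi_2$ at their roots. The added points do not affect $\mathit{Init}$ or (A1)–(A5).

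Let $Q^+$ be $Q$ with the trunk added below. Define $\pi\colon P_i^+\to Q^+$ by fixing the trunk, sending duplicates to their originals, and sending padding points to $\star$. This map is monotone and preserves the $\sigma$-valuation. It also has the following lifting property.

**(lift)** If $\pi(p)\le q$, then either $q=\pi(p')$ for some $p'\ge p$, or $q\ge u_{N+1}$ and $p$ sees a copy of the whole cone of $u_{N+2}$.

The second alternative is needed only in $P_2^+$, for the points with index $>N$ deleted from $Q^0$. It is provided by the edge $v_N^0<u_{N+2}^N$.

*Partial orders.* Call the set of $\sigma$-formulas of modal depth $\le k$ true at a point its *$k$-type*. The number of $k$-types is finite and independent of $M$. Let $M$ be this number plus 2. The sets of $k$-types realised in the cones of $u_2,\dots,u_M$ in $Q^+$ are nonempty and decreasing. So we can choose $N$ such that the sets for $u_{N+1}$ and $u_{N+2}$ coincide.

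By monotonicity and **(lift)**, an induction on formulas shows that $\pi$ preserves $k$-types. Both roots are mapped to the root of $Q^+$, so they have the same $k$-type.

*Strict partial orders.* Assume $k\ge1$. Replace every point $p$ of $P_1^+$, $P_2^+$ and $Q^+$ by an irreflexive chain $(p,k),\dots,(p,0)$, listed from bottom to top. Formulas built with $\blacklozenge$, including $\varphi_1$ and $\varphi_2$, keep their truth values. The frames remain free by Lemma 2.4(b). Choose $M$ and $N$ as before, now using the $k$-types in the expanded $Q^+$. Put

$$\hat\pi(p,i)=\begin{cases}(\pi(p),i)&\text{if $p$ is maximal in }\pi^{-1}(\pi(p)),\\(\pi(p),k)&\text{otherwise.}\end{cases}$$

An induction shows that $(q,i)$ and $(q,i')$ agree on formulas of depth $\le\min(i,i')$. The map $\hat\pi$ preserves the accessibility relation, except when both points are sent to the same $(q,k)$. In that case the successor $(q,k-1)$ agrees with $(q,k)$ up to depth $k-1$.

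Conversely, **(lift)** shows that every successor of $\hat\pi(p,i)$ has the same $k$-type as the image of some successor of $(p,i)$: choose the lifted point maximal in its $\pi$-fibre. So $\hat\pi$ preserves $k$-types, and the two roots again agree. ∎

**Corollary 4.6.**

(a) *For $h\ge14$, the IEP for each of $\mathsf{K4}\oplus\beta_h$, $\mathsf{S4}\oplus\beta_h$, $\mathsf{Grz}\oplus\beta_h$ and $\mathsf{GL}\oplus\beta_h$ is $\Sigma^0_1$-complete. In these logics, no computable function bounds the size of a smallest interpolant.*

(b) *Every subframe logic that properly extends* Grz *(respectively,* GL*) contains a finitely axiomatisable subframe extension of* Grz *(respectively,* GL*) with an undecidable IEP.*

*Proof.* (a) The logics are decidable, so candidate interpolants can be enumerated and checked. A computable size bound would decide the IEP. Hardness is given by the reduction from halting.

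(b) Such a logic $L$ excludes some finite rooted (strict) partial order. Its unravelling is a finite tree, which embeds into $B_h$ for some $h\ge14$. So all finite frames for $L$ are free, and $\beta_h\in L$ by the finite model property. ∎

## 5. Outlook and open problems

Among finitely axiomatisable subframe logics, interpolant existence is as easy as propositional validity whenever the width is finite. It is undecidable for the logics that only forbid one large complete binary tree, even though validity is decidable and finite countermodels always exist. Our results do not classify the logics between these two cases, and the following questions remain open.

**Q1** What is the least $h$ for which the IEP for $\mathsf{S4}\oplus\beta_h$ is undecidable? The logic for $h=1$ is S4.3. The bound 14 comes from the rank estimates in Lemmas 4.3 and 4.5, which we have not optimised.

**Q2** Is the IEP undecidable for the logic omitting any finite tree of sufficiently large rank? Lemma 4.3 uses the fact that a complete binary tree has no redundant leaves.

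**Q3** Does Theorem 1.1 hold for the superintuitionistic logics omitting $B_h$? Our formulas depend on variables that are not persistent.

**Q4** How large are the smallest interpolants in the logics of Theorem 1.2? Decidability gives a computable bound, but our use of compactness gives no explicit one.

## References

[1] A. Artale, J. C. Jung, A. Mazzullo, A. Ozaki and F. Wolter, Living without Beth and Craig: definitions and interpolants in description and modal logics with nominals and role inclusions, *ACM Transactions on Computational Logic* 24 (2023).

[2] B. ten Cate, L. Kuijer and F. Wolter, The size of interpolants in modal logics, *LICS 2026*; arXiv:2511.04577.

[3] A. Chagrov and M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.

[4] K. Fine, Logics containing K4. Part I, *Journal of Symbolic Logic* 39 (1974), 31–42.

[5] K. Fine, Logics containing K4. Part II, *Journal of Symbolic Logic* 50 (1985), 619–651.

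[6] J. C. Jung and F. Wolter, Living without Beth and Craig: definitions and interpolants in the guarded and two-variable fragments, *LICS 2021*.

[7] L. Kuijer, T. Tan, F. Wolter and M. Zakharyaschev, Separation and definability in fragments of two-variable first-order logic with counting, arXiv:2504.20491.

[8] A. Kurucz, F. Wolter and M. Zakharyaschev, A non-uniform view of Craig interpolation in modal logics with linear frames, *Journal of Symbolic Logic*, published online 2025; arXiv:2312.05929.

[9] A. Kurucz, F. Wolter and M. Zakharyaschev, The interpolant existence problem for weak K4 and difference logic, *Advances in Modal Logic* 2024; arXiv:2403.11255.

[10] A. Kurucz, F. Wolter and M. Zakharyaschev, From interpolating formulas to separating languages and back again, arXiv:2508.12805.

[11] M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.

[12] S. Santschi and N. C. Vooijs, Interpolation above S4, arXiv:2604.22020.

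[14] F. Wolter and M. Zakharyaschev, Interpolant existence is undecidable for two-variable first-order logic with two equivalence relations, arXiv:2404.02683.

[15] M. Zakharyaschev, Canonical formulas for K4. Part II: cofinal subframe logics, *Journal of Symbolic Logic* 61 (1996), 421–449.
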